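\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sumstar}{\sideset{}{^*}\sum_{\chi\Mod{q}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title[A density theorem near the critical line]{A Short Proof of a Density Theorem for Dirichlet $L$-functions near the Critical Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dickinson's bound for the number of zeros near the critical line of the primitive Dirichlet $L$-functions of modulus $q$ up to height $T$. In place of an asymptotic for a twisted second moment, we use Jensen's formula, Selberg's sieve weights and the classical upper bound for the fourth moment. The argument also raises the exponent $69/128$ to $7/12$, removes a factor $\log\log(qT)$, and needs no relation between $q$ and $T$.
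\end{abstract}

\maketitle

\section{Introduction}
For a Dirichlet character $\chi$, let $N(\sigma,T,\chi)$ be the number of zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$ with $\beta\geq\sigma$ and $|\gamma|\leq T$, counted with multiplicity. In many problems about primes, an average bound for this number can stand in for the Riemann Hypothesis. The following is the standard conjecture, in which the star restricts the sum to primitive characters.

\begin{conjecture}[Density Hypothesis]
Uniformly for $q\geq2$, $T\geq3$ and $1/2\leq\sigma\leq1$,
$$\sumstar N(\sigma,T,\chi)\ll(qT)^{2-2\sigma}\log(qT).$$
\end{conjecture}

For $1/2\leq\sigma\leq4/5$, Montgomery (Theorem 12.1 in \cite{Topics}) showed that the sum is
$$\ll(qT)^{\frac{3(1-\sigma)}{2-\sigma}}\log^9(qT).$$
When $\sigma$ is very close to $1/2$, the power of the logarithm matters as much as the power of $qT$. In this range Dickinson (Theorem 1.1 in \cite{Dickinson}) did better, by proving that
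\begin{equation}
\label{old}
\sumstar N(\sigma,T,\chi)\ll_\epsilon(qT)^{2-2\sigma}\log^5(qT)+(qT)^{1+\kappa(1-2\sigma)}\log^2(qT)\log\log(qT)
\end{equation}
for $\kappa<69/128$, $\epsilon>0$, $q\geq2$, $T\geq q^\epsilon$ and $\sigma\in[1/2,1]$. That proof rests on an asymptotic for the second moment twisted by a mollifier of length $(qT)^\kappa$. Taking $\kappa>1/2$ requires the evaluation of off-diagonal main terms, Vaughan's identity, and deep estimates for sums of Kloosterman fractions. We shall prove a stronger result without these tools.

\begin{theorem}
\label{main}
For all $q\geq2$, $T\geq1$ and $\sigma\in[1/2,1]$,
$$\sumstar N(\sigma,T,\chi)\ll(qT)^{2-2\sigma}\log^5(qT)+(qT)^{1+\frac{7}{12}(1-2\sigma)}\log^2(qT),$$
with an absolute implied constant.
\end{theorem}

Since $7/12>69/128$, this contains (\ref{old}). (The sum is empty for $q=2$, and $\log\log(qT)\gg1$ for $q\geq3$.) For large $qT$ it is stronger than Montgomery's bound whenever
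$$\frac12\leq\sigma\leq\frac12+\frac{41\log\log(qT)}{\log(qT)},$$
where (\ref{old}) gives $27$ in place of $41$.

We quote two classical estimates, both valid for $q\geq2$ and $T\geq2$. The first is the bound
\begin{equation}
\label{count}
N(1/2,T,\chi)\ll T\log(qT)
\end{equation}
for primitive $\chi$ (see Chapter 16 of \cite{Davenport}). The second is the fourth moment bound
\begin{equation}
\label{fourth}
\sumstar\int_{-T}^{T}|L(1/2+it,\chi)|^4dt\ll\phi(q)T\log^4(qT)
\end{equation}
(Theorem 10.1 in \cite{Topics}; see also \cite{Ramachandra}). The proof in \cite{Dickinson} also depends on both, the second through its appeal to Montgomery's density theorem.

The idea is as follows. Given a mollifier $M$, write $LM=1+D+R$, where $D$ consists of the terms $1<n\leq qT$ of the Dirichlet series. The polynomial $D$ is short enough for its mean square to be bounded by the diagonal. The tail $R$ is the source of the off-diagonal difficulties, and we never evaluate it. Instead we bound it on the critical line by H\"older's inequality, and use the fact that its $L^p$ norms gain a factor $(qT)^{1/2-\sigma}$ on moving to the line $\re(s)=\sigma$. We do this with a mollifier of length $qT$ and with one of length $(qT)^{1/2}$. Theorem \ref{main} follows by taking the better of the two results.

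The ingredients have a long history. Detecting zeros with $1-(LM-1)^2$, and bounding $LM$ in $L^{4/3}$ by the fourth moment, is Ingham's method \cite{Ingham}. Chourasiya and Simoni\v{c} \cite{CS} showed that for $\zeta(s)$ this method loses at most three logarithms, and remarked that it should extend to Dirichlet $L$-functions. Our bound (\ref{long}) is an estimate of that kind, with a weaker power of $qT$ away from $\sigma=1/2$. The short mollifier is due to Selberg \cite{Selberg46,Selberg47}, who proved the first density theorem with a single logarithm, later sharpened by Jutila \cite{Jutila}. Both density theorems use twisted second moments. Jensen's formula in a half-plane was applied to $\zeta(s)$ by Balazard, Saias and Yor \cite{BSY}. The decay of the tail is a standard property of Hardy spaces, related to the convexity theorems of Hardy, Ingham and P\'olya \cite{HIP} (see \cite{Smith} for a recent convexity theorem with polynomial weights). Our contribution is the observation that cutting $LM$ at $qT$ lets these tools replace the twisted second moment altogether. We do not reprove the moment asymptotics of \cite{Dickinson}, or their application to zeros on the critical line.

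In Section \ref{tools} we bound the number of zeros in terms of an arbitrary mollifier. In Section \ref{proof} we choose the two mollifiers and prove Theorem \ref{main}.

All implied constants are absolute. Replacing $T\in[1,3]$ by $3$ changes the right side of Theorem \ref{main} by a bounded factor, so we assume throughout that $T\geq3$. We write
$$Q=qT,\qquad \LL=\log Q,$$
and denote the divisor function by $\tau$. Integrals without limits are over $\mathbb{R}$.

\section{Counting Zeros with a General Mollifier}
\label{tools}
\subsection{Initial Estimates}
We average over $t$ using the Poisson kernel
$$P_h(t)=\frac{h}{\pi(h^2+t^2)}\qquad(h>0).$$
It satisfies $\int e^{ixt}P_h(t)dt=e^{-h|x|}$, so it has integral $1$ and $P_h*P_k=P_{h+k}$. For a family of functions $F(s,\chi)$, define
$$\|F\|_{p,u}=\Bigg(\frac1q\sumstar\int|F(u+it,\chi)|^pP_T(t)dt\Bigg)^{1/p},\qquad\|F\|_p=\|F\|_{p,1/2}.$$
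For $p\geq1$ these are $L^p$ norms for a measure of total mass at most $1$.

\begin{lemma}[Mean values]
\label{mean}
We have $\|L\|_4\ll\LL$. Moreover, for any real $u$ and complex $c_n$,
$$\bigg\|\sum_{n\leq Q}\frac{c_n\chi(n)}{n^s}\bigg\|_{2,u}^2\leq3\sum_{n\leq Q}\frac{|c_n|^2}{n^{2u}}.$$
\end{lemma}
\begin{proof}
Splitting the range $|t|>T$ dyadically and applying (\ref{fourth}) gives
$$\|L\|_4^4\ll\frac1q\sum_{j\geq0}\frac{1}{4^jT}\cdot q\,2^jT\log^4(2^jQ)\ll\LL^4.$$
The second claim is a form of the usual hybrid mean value theorem. We may take $u=0$ and extend the sum to all characters modulo $q$. For $m,n\leq Q$ we have $T|\log(m/n)|\geq|m-n|/q$. By orthogonality and $2|c_mc_n|\leq|c_m|^2+|c_n|^2$, the left side is therefore at most
\[\sum_{\substack{m,n\leq Q\\m\equiv n\Mod{q}}}|c_mc_n|e^{-|m-n|/q}\leq\sum_{n\leq Q}|c_n|^2\sum_{k\in\mathbb{Z}}e^{-|k|}\leq3\sum_{n\leq Q}|c_n|^2.\qedhere\]
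\end{proof}

We say that $F$ has \emph{polynomial growth} in a half-plane if $|F(s)|\leq C(1+|s|)^C$ there for some $C$. The value of $C$ will not enter any of our estimates.

\begin{lemma}[Jensen's formula in a half-plane]
\label{jensen}
Let $F$ be entire, with polynomial growth in $\re(s)\geq\alpha$. If $h>0$ and $F(\alpha+h)\neq0$, then
$$\log|F(\alpha+h)|+\sum_{\substack{F(\rho)=0\\ \re(\rho)>\alpha}}\log\left|\frac{\rho-\alpha+h}{\rho-\alpha-h}\right|\leq\int\log|F(\alpha+it)|P_h(t)dt.$$
The zeros are counted with multiplicity, and every term of the sum is positive.
\end{lemma}
\begin{proof}
The map $z=(s-\alpha-h)/(s-\alpha+h)$ takes $\re(s)>\alpha$ onto the unit disc. On the boundary, where $s=\alpha+it$ and $z=e^{i\theta}$, it takes the measure $P_h(t)dt$ to $d\theta/2\pi$. The function $g(z)=F(s)$ is holomorphic for $z\neq1$, and for $0<r<1$ Jensen's formula reads
$$\log|g(0)|+\sum_{\substack{g(z)=0\\|z|<r}}\log\frac{r}{|z|}=\frac1{2\pi}\int_0^{2\pi}\log|g(re^{i\theta})|d\theta.$$
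We have $s=\alpha+h(1+z)/(1-z)$ and $|1-re^{i\theta}|\geq\frac12|1-e^{i\theta}|$. Hence the integrand is bounded above by the integrable function $C'\log(4/|1-e^{i\theta}|)$, for some $C'$ independent of $r$. Now let $r\to1$, using monotone convergence on the left and Fatou's lemma on the right.
\end{proof}

\subsection{The Main Proposition}
By a \emph{mollifier} we mean a finite sum
$$M(s,\chi)=\sum_d\frac{\lambda_d\chi(d)}{d^s},\qquad\lambda_1=1,\quad-1\leq\lambda_d\leq1,$$
with $\lambda_d$ independent of $\chi$. Put $a_n=\sum_{d|n}\lambda_d$, so that $a_1=1$, $|a_n|\leq\tau(n)$, and $LM=\sum_na_n\chi(n)n^{-s}$ for $\re(s)>1$. Define
$$D(s,\chi)=\sum_{1<n\leq Q}\frac{a_n\chi(n)}{n^s},\qquad R=LM-1-D.$$
From now on $\chi$ is primitive modulo $q\geq2$, and hence non-principal. Thus $L(s,\chi)$ is entire, and partial summation gives $|L(s,\chi)|\leq2q|s|$ for $\re(s)\geq1/2$. It follows that $LM$ and $R$ are entire, with polynomial growth in this half-plane.

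\begin{proposition}
\label{general}
Let $1/2+2/\LL\leq\sigma\leq1$, and put
\begin{equation}
\label{y}
\alpha=\sigma-\frac1\LL,\qquad y=Q^{\alpha-1/2}.
\end{equation}
Then for any mollifier and any $p\in[1,2]$,
$$\sumstar N(\sigma,T,\chi)\ll Q\LL\Bigg(\sum_{1<n\leq Q}\frac{a_n^2}{n^{2\alpha}}+\frac{\|R\|_p^p}{y^p}\Bigg).$$
\end{proposition}
\begin{proof}
We apply Lemma \ref{jensen} twice, first to count the zeros and then to move the tail to the critical line.

\emph{The zeros.} Fix $\chi$, and let $f=LM-1$ and $x=|f(\alpha+T)|^2$. As $T\geq3$, we have $x\leq(\zeta(3)^2-1)^2<1/4$. Choose $\omega$ with $|\omega|=1$ and $\omega f(\alpha+T)^2=x$, and set
$$F=(1-f^2)(1+\omega f^2)^2.$$
Since $1-f^2=LM(2-LM)$, every zero of $L$ is a zero of $F$ of at least the same multiplicity. Also
$$|F|\leq(1+|f|^2)^3\qquad\text{and}\qquad|F(\alpha+T)|\geq(1-x)(1+x)^2\geq1.$$
If $\rho=\beta+i\gamma$ is counted by $N(\sigma,T,\chi)$, then $b=\beta-\alpha$ lies in $[1/\LL,1/2]$, so
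$$\log\left|\frac{\rho-\alpha+T}{\rho-\alpha-T}\right|=-\frac12\log\left(1-\frac{4Tb}{(T+b)^2+\gamma^2}\right)\geq\frac{2Tb}{(T+b)^2+\gamma^2}\geq\frac{1}{2T\LL}.$$
Lemma \ref{jensen} with $h=T$ now gives
$$N(\sigma,T,\chi)\leq6T\LL\int\log\left(1+|f(\alpha+it)|^2\right)P_T(t)dt.$$
For $v\geq0$ we have $\log(1+2v^2)\leq\min(2v^2,3v)\leq3v^p$. As $f=D+R$,
$$\log(1+|f|^2)\leq\log(1+2|D|^2)+\log(1+2|R|^2)\leq2|D|^2+3|R|^p.$$
Summing over $\chi$, we obtain
\begin{equation}
\label{split}
\sumstar N(\sigma,T,\chi)\ll Q\LL\left(\|D\|_{2,\alpha}^2+\|R\|_{p,\alpha}^p\right).
\end{equation}
Lemma \ref{mean} bounds the term involving $D$ as required.

\emph{The tail.} Fix $\chi$ again, and let $\delta=\alpha-1/2$ and $H(s)=Q^{s-1/2}R(s,\chi)$. For $\re(s)\geq2$,
$$|H(s)|\leq\sum_{n>Q}\tau(n)(Q/n)^{\re(s)}\leq\sum_{n>Q}\tau(n)(Q/n)^2<\infty.$$
So, in spite of the factor $Q^s$, the function $H$ has polynomial growth in $\re(s)\geq1/2$. For real $u$, apply Lemma \ref{jensen} to $H(s+iu)$ in this half-plane with $h=\delta$, and discard the sum over zeros. By the convexity of the exponential function,
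$$|H(\alpha+iu)|^p\leq\int|H(1/2+it)|^pP_\delta(t-u)dt,$$
and this is trivially true if $H(\alpha+iu)=0$. Multiply by $P_T(u)$, integrate over $u$ and sum over $\chi$. Since $P_\delta*P_T=P_{T+\delta}\leq2P_T$, the result is
$$y^p\|R\|_{p,\alpha}^p\leq2\|R\|_p^p.$$
Inserting this into (\ref{split}) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proof}
If $\sigma<1/2+2/\LL$ then $Q^{2-2\sigma}\gg Q$, and the theorem follows from (\ref{count}). In the remaining range we shall prove two bounds.

\begin{proposition}
\label{two}
Let $1/2+2/\LL\leq\sigma\leq1$, and let $y$ be as in \textup{(\ref{y})}. Then
\begin{equation}
\label{long}
\sumstar N(\sigma,T,\chi)\ll Q\LL^3y^{-4/3}
\end{equation}
and
\begin{equation}
\label{short}
\sumstar N(\sigma,T,\chi)\ll Q\LL y^{-1}+Q\LL^5y^{-2}.
\end{equation}
\end{proposition}

The smaller of $\LL^3y^{-4/3}$ and $\LL y^{-1}$ is at most their geometric mean, so Proposition \ref{two} implies
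$$\sumstar N(\sigma,T,\chi)\ll Q\LL^5y^{-2}+Q\LL^2y^{-7/6}.$$
As $y=e^{-1}Q^{\sigma-1/2}$, this is Theorem \ref{main}.

\subsection{The Long Mollifier}
Take $\lambda_d=\mu(d)$ for $d\leq Q$, and $\lambda_d=0$ otherwise. Then $a_n=0$ for $1<n\leq Q$, so $R=LM-1$. By H\"older's inequality and Lemma \ref{mean},
$$\|R\|_{4/3}\leq\|L\|_4\|M\|_2+1\ll\LL\cdot\LL^{1/2}.$$
Proposition \ref{general} with $p=4/3$ gives (\ref{long}).

\subsection{The Short Mollifier}
Here we use Selberg's weights \cite{Selberg46,Selberg47}. For completeness we include the standard calculation.

\begin{lemma}
\label{selberg}
Let $w>1$ and let $X\geq2$ be an integer. There is a mollifier supported on $d\leq X$ for which
$$\sum_{n>1}\frac{a_n^2}{n^w}\leq\frac{1}{X^{w-1}-1}.$$
\end{lemma}
\begin{proof}
In this proof $\ell$ denotes a prime. Define
$$\eta(r)=\mu(r)^2\prod_{\ell|r}\frac1{\ell^w-1},\qquad G=\sum_{r\leq X}\eta(r),\qquad\lambda_d=\frac{\mu(d)d^w}{G}\sum_{\substack{r\leq X\\d|r}}\eta(r).$$
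Then $\lambda_1=1$, and $\lambda_d=0$ unless $d\leq X$ is square-free. For such $d$ we have $d^w\eta(d)=\sum_{k|d}\eta(k)$, so
$$G|\lambda_d|=\sum_{k|d}\ \sum_{\substack{m\leq X/d\\(m,d)=1}}\eta(km)\leq G,$$
because the products $km$ are distinct and at most $X$. Thus the $\lambda_d$ define a mollifier, and
$$a_n=\frac1G\sum_{r\leq X}\eta(r)\psi_r(n),\qquad\text{where}\quad\psi_r(n)=\sum_{d|(r,n)}\mu(d)d^w=\prod_{\ell|r}\left(1-\ell^w\mathbf{1}_{\ell|n}\right).$$
Give each integer $n\geq1$ the probability $n^{-w}/\zeta(w)$. The events $\ell|n$ are then independent, with probabilities $\ell^{-w}$. So the factors $1-\ell^w\mathbf{1}_{\ell|n}$ are independent, with mean $0$ and mean square $\ell^w-1$. Hence the $\psi_r$ with $r$ square-free are orthogonal, with mean square $1/\eta(r)$, and
$$\sum_{n\geq1}\frac{a_n^2}{n^w}=\frac{\zeta(w)}{G^2}\sum_{r\leq X}\eta(r)=\frac{\zeta(w)}{G}.$$
Finally, $\eta(r)$ is the sum of $m^{-w}$ over all $m$ with $\prod_{\ell|m}\ell=r$. As $\zeta(w)\geq1/(w-1)$, it follows that
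$$G\geq\sum_{m\leq X}\frac1{m^w}\geq\zeta(w)-\frac{X^{1-w}}{w-1}\geq\zeta(w)\left(1-X^{1-w}\right).$$
Therefore $\sum_{n\geq1}a_n^2n^{-w}\leq(1-X^{1-w})^{-1}$, and subtracting the term $n=1$ proves the lemma.
\end{proof}

Take this mollifier with $w=2\alpha$ and $X=\lfloor Q^{1/2}\rfloor$, noting that $X\geq2$ since $Q\geq6$. We have $X\geq Q^{1/2}/2$ and $2/\LL\leq2\alpha-1\leq1$, so $X^{2\alpha-1}\geq y/2\geq e/2>1$. Hence
\begin{equation}
\label{head}
\sum_{1<n\leq Q}\frac{a_n^2}{n^{2\alpha}}\leq\frac1{y/2-1}\ll\frac1y.
\end{equation}
Both $M^2$ and $1+D$ have the form $\sum_{n\leq Q}c_n\chi(n)n^{-s}$ with $|c_n|\leq\tau(n)$. By Lemma \ref{mean},
$$\|M\|_4^4+\|1+D\|_2^2\ll\sum_{n\leq Q}\frac{\tau(n)^2}{n}\ll\LL^4,$$
and so, by H\"older's inequality,
\begin{equation}
\label{tail}
\|R\|_2\leq\|L\|_4\|M\|_4+\|1+D\|_2\ll\LL^2.
\end{equation}
Inserting (\ref{head}) and (\ref{tail}) into Proposition \ref{general} with $p=2$ gives (\ref{short}). This proves Proposition \ref{two}, and with it Theorem \ref{main}. \qed

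\begin{thebibliography}{99}

\bibitem{BSY}
\textsc{Balazard, M., Saias, E., and Yor, M.}
Notes sur la fonction $\zeta$ de Riemann, 2.
\emph{Adv. Math. 143} (1999), 284--287.

\bibitem{CS}
\textsc{Chourasiya, S., and Simoni\v{c}, A.}
An explicit form of Ingham's zero density estimate.
arXiv:2507.15184 (2025).

\bibitem{Davenport}
\textsc{Davenport, H.}
\emph{Multiplicative Number Theory}, 3rd ed.
Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem{Dickinson}
\textsc{Dickinson, G.}
Zeros of Dirichlet $L$-functions near the critical line.
\emph{Mathematika 70} (2024), e12239. Statements are quoted from arXiv:2211.06264.

\bibitem{HIP}
\textsc{Hardy, G. H., Ingham, A. E., and P\'olya, G.}
Theorems concerning mean values of analytic functions.
\emph{Proc. Roy. Soc. A 113} (1927), 542--569.

\bibitem{Ingham}
\textsc{Ingham, A. E.}
On the estimation of $N(\sigma,T)$.
\emph{Quart. J. Math. Oxford Ser. 11} (1940), 291--292.

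\bibitem{Jutila}
\textsc{Jutila, M.}
Zeros of the zeta-function near the critical line.
In \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983, pp. 385--394.

\bibitem{Topics}
\textsc{Montgomery, H. L.}
\emph{Topics in Multiplicative Number Theory}.
Lecture Notes in Mathematics 227, Springer, 1971.

\bibitem{Ramachandra}
\textsc{Ramachandra, K.}
A simple proof of the mean fourth power estimate for $\zeta(\frac12+it)$ and $L(\frac12+it,\chi)$.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 1} (1974), 81--97.

\bibitem{Selberg46}
\textsc{Selberg, A.}
Contributions to the theory of the Riemann zeta-function.
\emph{Arch. Math. Naturvid. 48} (1946), 89--155.

\bibitem{Selberg47}
\textsc{Selberg, A.}
On an elementary method in the theory of primes.
\emph{Norske Vid. Selsk. Forh., Trondhjem 19} (1947), 64--67.

\bibitem{Smith}
\textsc{Smith, K.}
On Gabriel's convexity theorem and zeros in the extended Selberg class.
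arXiv:2612.06113 (2026).

\end{thebibliography}

\end{document}
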